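# Bellingeri's presentation of surface braid groups from one octagon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Bellingeri's presentations of the braid groups of punctured and closed orientable surfaces. Write the surface as a half-plane with boundary intervals glued in pairs, and order the points of a configuration by height. Bellingeri's generators are then the degeneracies of codimension one, and his relations are, letter for letter, those of codimension two. All relations between two surface generators are cases of one formula, read off an octagon. The only tool is transversality.

## 1. Statement and previous work

For a surface $F$, let $\operatorname{Conf}_n(F)$ be the space of $n$-element subsets of $F$. The braid group is $B_n(F)=\pi_1\operatorname{Conf}_n(F)$. Paths are composed from left to right, and $[a,b]=aba^{-1}b^{-1}$.

Fix $n,g,p\ge1$, write $\sigma=\sigma_1$, and let $A$ be the ordered alphabet
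$$z_1<\dots<z_{p-1}<a_1<b_1<\dots<a_g<b_g .$$

**Theorem** (Bellingeri [1, Theorems 1.1 and 1.2]).

**(a)** *Let $F$ be the orientable surface of genus $g$ with $p$ punctures. Then $B_n(F)$ has generators $\sigma_1,\dots,\sigma_{n-1}$ and the letters of $A$, with the following defining relations, in which $c,d\in A$.*

| | Relation | Range | Name in [1] |
|---|---|---|---|
| (1) | $\sigma_i\sigma_j=\sigma_j\sigma_i$ | $j\ge i+2$ | braid relation |
| (2) | $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$ | $1\le i\le n-2$ | braid relation |
| (3) | $c\,\sigma_j=\sigma_j\,c$ | $j\ge2$ | R1, R5 |
| (4) | $\sigma^{-1}d\,\sigma\,c=c\,\sigma^{-1}d\,\sigma$ | $d<c$, except the pairs $(a_r,b_r)$ | R3, R6, R7 |
| (5) | $\sigma^{-1}a_r\sigma^{-1}b_r=b_r\sigma^{-1}a_r\sigma$ | $1\le r\le g$ | R4 |
| (6) | $\sigma^{-1}c\,\sigma^{-1}c=c\,\sigma^{-1}c\,\sigma^{-1}$ | all $c$ | R2, R8 |

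**(b)** *The braid group of the closed orientable surface of genus $g$ has the presentation in* (a) *for $p=1$, with the one further relation*
$$[a_1,b_1^{-1}]\cdots[a_g,b_g^{-1}]=\sigma_1\sigma_2\cdots\sigma_{n-1}^2\cdots\sigma_2\sigma_1. \tag{TR}$$

For $n=1$, relations (1)–(6) are absent and the right side of (TR) is $1$. Punctures may be replaced by boundary components, since pushing along a collar does not change the homotopy type of the configuration space.

The arXiv text of [1] prints the range of R5 as $i\ne n-1$. This is a misprint for $i\neq1$, because $z_j$ moves the first string. The correct range appears in [1, Theorem 5.1] and [2, Theorem 2.1].

### Previous proofs

Presentations for closed surfaces were found by Scott [11] and González-Meneses [9]. Bellingeri proves the theorem by induction on $n$, using the Fadell–Neuwirth exact sequence. He first checks the relations on pictures. He then identifies a kernel inside the abstractly presented group, using a table of twenty conjugation identities and known facts about Artin's braid group, and finishes with a coset count. The closed case needs a further argument, because the sequence need not split.

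The best simplification I know is due to Darné, Palmer and Soulié [7, §6.3]. They show by van Kampen's theorem that filling in a puncture adds one explicit relation. This reduces (b) to (a), but (a) still rests on the Fadell–Neuwirth induction.

### What is new

The proof below removes that induction and all of the algebra. It uses no fibration, no pure braid group and no computation in a presented group, and it does not assume Artin's presentation. One step shows both that the relations hold and that they suffice.

The method is the one Fox and Neuwirth [8] used for the plane. For surfaces with one boundary component, the cells in Section 3 are those used by Bianchi [4] and Bianchi–Miller–Wilson [5] to study homology. The passage from (a) to (b) follows the idea of [7].

The contribution here is the observation that the cells of codimension two correspond bijectively to Bellingeri's relations, with no rewriting. In particular, the single formula $(\ast)$ of Section 4 gives R2, R3, R4, R6, R7 and R8. I have not found this derivation in the literature. The octagon behind $(\ast)$ is a signed version of the one for Artin groups of type $B$ [6]. Its three cases are named as in the gluing patterns of [3].

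## 2. General position

Let $M$ be a smooth manifold and $N$ a submanifold of codimension $k\ge 1$ that is closed as a subset. Assume that neither has boundary, and that $M\setminus N$ is connected and contains the base point.

We use the transversality theorem [10, Chapter 2] in the following form. A map from an interval or a disc to $M$ that is smooth and transverse to $N$ on the boundary is homotopic, relative to the boundary, to a smooth map transverse to $N$. The preimage of $N$ is then a compact submanifold of codimension $k$.

If $k=1$ and $N$ is co-oriented, a path transverse to $N$ has a *crossing word*. This lists the components of $N$ that the path crosses, in order, with exponents $\pm1$ recording the direction.

If $k=2$, a *meridian* of a component of $N$ is the boundary of a small disc meeting $N$ transversally in a single point of that component. By sliding in a tubular neighbourhood, any two meridians of one component are freely homotopic in $M\setminus N$, up to orientation.

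The following lemma is standard.

**Lemma 1.**

1. *If $k=1$, $N$ is co-oriented and $M\setminus N$ is simply connected, then crossing words identify $\pi_1M$ with the free group on the components of $N$.*
2. *If $k=2$, then $\pi_1M$ is obtained from $\pi_1(M\setminus N)$ by killing one meridian of each component of $N$.*
3. *If $k\ge3$, then $\pi_1M=\pi_1(M\setminus N)$.*

*Proof.* Let $k=1$. In a transverse null-homotopy of a loop, the preimage of $N$ consists of disjoint circles and arcs. The arcs pair each letter of the crossing word with an inverse letter, and they do not cross, so the word cancels freely. Thus crossing words define a homomorphism from $\pi_1M$ to the free group.

For each component $W$ there is a loop with crossing word $W$. Its class is unique, because the crossing point can be slid along $W$ and $M\setminus N$ is simply connected. These classes generate $\pi_1M$: between successive crossings, a loop can detour to the base point inside $M\setminus N$. The homomorphism sends these generators to the free basis, so it is an isomorphism.

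Let $k\ge2$. A transverse loop misses $N$, so $\pi_1(M\setminus N)\to\pi_1M$ is onto. If $k\ge3$, a transverse null-homotopy also misses $N$. If $k=2$, it meets $N$ in finitely many points. Deleting small discs around them expresses the loop as a product of conjugates of meridians and their inverses. Conversely, meridians are trivial in $M$. ∎

## 3. Ordering the points by height

### The surface

Let $m=2g+p-1$ and
$$w=z_1z_1^{-1}\cdots z_{p-1}z_{p-1}^{-1}\;a_1b_1a_1^{-1}b_1^{-1}\cdots a_gb_ga_g^{-1}b_g^{-1}.$$
Label the open intervals $(0,1),(1,2),\dots,(2m-1,2m)$ of the $x$-axis by the successive letters of the unreduced word $w$. For $c\in A$, let $I_c$ and $I'_c$ be the intervals labelled $c$ and $c^{-1}$. Thus $I_c$ is to the left of $I'_c$.

Take the open half-plane $y>0$ together with these intervals. Glue $I_c$ to $I'_c$ by the reflection $x\mapsto x'$ that exchanges them, and call the resulting open arc the *cut* $c$.

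The glued space is $F$. Indeed, the closed half-plane together with $\infty$ is a disc, and collapsing the boundary arc outside $(0,2m)$ makes it a $2m$-gon with edge word $w$. This polygon glues up to the closed orientable surface of genus $g$. Its vertices give $p$ points: one between $z_j$ and $z_j^{-1}$ for each $j$, and one for all the other vertices. Our space is the complement of these points.

The *height* $y$ is a continuous function on $F$ that vanishes exactly on the cuts. Near the cut $c$ we use coordinates $(x,u)\in I_c\times\mathbb R$, standing for the point
$$(x,u)\ \text{ if } u\ge0,\qquad\qquad (x',-u)\ \text{ if } u\le 0 .$$
In these coordinates the height is $|u|$. Together with $(x,y)$, they make $F$ a smooth surface and $M=\operatorname{Conf}_n(F)$ a smooth manifold.

### The cells

Let $h_1\le\dots\le h_n$ be the heights of the points of a configuration, and put $h_0=0$. Its set of *ties* is
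$$T=\{\,i:\ 0\le i\le n-1,\ h_i=h_{i+1}\,\}.$$
A *cell* is a nonempty set consisting of all configurations with a given $T$ and a given number of points on each cut. Let $S_k$ be the union of the cells with $|T|=k$, and let $M_k=S_0\cup\dots\cup S_k$.

**Lemma 2.** *Each $M_k$ is open in $M$, and $S_k$ is a submanifold of codimension $k$ that is closed in $M_k$. The components of $S_k$ are its cells, and they are contractible.*

*Proof.* The $h_i$ are continuous, so a small perturbation can only shrink $T$. Hence $M_k$ is open, and $S_k=M_k\setminus M_{k-1}$ is closed in it.

A small perturbation stays in $S_k$ exactly when points on cuts stay on them and points of equal positive height stay level. These are $k$ independent linear equations in our coordinates, and such a perturbation stays in the same cell. So $S_k$ is a submanifold of codimension $k$ in which each cell is open.

In a given cell, list the points on each cut by increasing $x$. Then list the other points by increasing height, and at equal heights by increasing $x$. Their coordinates identify the cell with a set defined by linear equations and strict linear inequalities. This set is convex. ∎

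In particular, $S_0$ is a single contractible cell. We take the base point in it, with points $P_i=(m,i)$ for $1\le i\le n$.

## 4. Proof of (a)

Apply Lemma 1 to each step of
$$S_0=M_0\subset M_1\subset\dots\subset M_n=M.$$
Once $S_1$ is co-oriented, this gives a presentation of $B_n(F)$ with **one generator for each cell of $S_1$** and **one relation for each cell of $S_2$**. The relation says that the crossing word of a meridian is trivial. It remains to list these cells.

### Generators

We call the cells of $S_1$ *walls*. There are two kinds.

* **$T=\{i\}$ with $i\ge1$.** The $i$-th and $(i+1)$-st lowest points are level. Call this wall $\sigma_i$. A crossing is positive when the left point rises past the right one.
* **$T=\{0\}$.** The lowest point is on a cut $c$. Call this wall $c$. A crossing is positive when $u$ decreases, that is, when the point leaves the half-plane through $I_c$ and returns through $I'_c$.

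So the generator $\sigma_i$ is the half-twist exchanging $P_i$ and $P_{i+1}$. The generator $c$ sends $P_1$ once through the side $c$ of the polygon and fixes the other points. For $c=z_j$ this is a loop around the $j$-th puncture. These are the generators described in [1, §2.2].

Put $\langle s,t\rangle=1$ if $s<t$, and $\langle s,t\rangle=-1$ if $s>t$. When a point with abscissa $s$ rises past a point with abscissa $t$, the letter read is $\sigma_i^{\langle s,t\rangle}$ for the appropriate $i$.

### Relations

To obtain a meridian of a cell of $S_2$, we vary only the vertical coordinates ($y$ or $u$) of the tied points. As parameters of the transverse disc we use the two linear forms that define the ties. There are three cases.

**Case 1: $T=\{i,j\}$ with $j\ge i+2$.** The two ties involve different points. The walls meet the disc in its two coordinate axes, each with a constant co-orientation, so the meridian reads a commutator. For $i\ge1$ this is relation (1). For $i=0$ there is one cell for each cut $c$, and we get (3).

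**Case 2: $T=\{i,i+1\}$ with $i\ge1$.** Three points are level. The walls divide the disc into six sectors, one for each order of their heights. Start in the sector where the heights increase from left to right, and go to the opposite sector along either half of the meridian. At every crossing a point rises past a point to its right. The two halves therefore read $\sigma_i\sigma_{i+1}\sigma_i$ and $\sigma_{i+1}\sigma_i\sigma_{i+1}$, which gives (2).

**Case 3: $T=\{0,1\}$.** Two points $P$ and $Q$ lie on cuts $c$ and $d$. There is one cell for each unordered pair of cuts, with $c=d$ allowed. Let $s\in I_c$ and $s'\in I'_c$ be the two abscissae of $P$, and let $t\in I_d$ and $t'\in I'_d$ be those of $Q$. Name the points so that $t<s$. Then $d\le c$ in $A$.

The parameters are the transverse coordinates $u$ of $P$ and $v$ of $Q$. The point $P$ has height $|u|$. Its abscissa is $s$ if $u>0$ and $s'$ if $u<0$, and similarly for $Q$. The walls meet the disc in the four lines $u=0$, $v=0$ and $u=\pm v$, so the meridian is an octagon with one vertex in each sector.

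Measure $(u,v)$ in a small unit. The two halves of the octagon are
$$(1,2)\xrightarrow{\ \sigma^{\langle s,t\rangle}\ }(2,1)\xrightarrow{\ d\ }(2,-1)\xrightarrow{\ \sigma^{\langle t',s\rangle}\ }(1,-2)\xrightarrow{\ c\ }(-1,-2),$$
$$(1,2)\xrightarrow{\ c\ }(-1,2)\xrightarrow{\ \sigma^{\langle s',t\rangle}\ }(-2,1)\xrightarrow{\ d\ }(-2,-1)\xrightarrow{\ \sigma^{\langle t',s'\rangle}\ }(-1,-2).$$
In each row, the first power of $\sigma$ records $P$ rising past $Q$, and the second records $Q$ rising past $P$. Since $t<s<s'$, the relation is
$$\boxed{\ \sigma^{-1}\,d\,\sigma^{\langle t',s\rangle}\,c\;=\;c\,\sigma^{-1}\,d\,\sigma^{\langle t',s'\rangle}\ }\tag{$\ast$}$$

Only the position of $t'$ remains to be determined. For $d\ne c$ it is read from $w$. For $d=c$ we have $s'<t'$, because the gluing reverses order.

| Cuts | Order | $\langle t',s\rangle$ | $\langle t',s'\rangle$ | $(\ast)$ becomes |
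|---|---|---|---|---|
| $d<c$, not a pair $(a_r,b_r)$ | $t<t'<s<s'$ (unlinked) | $+1$ | $+1$ | (4) |
| $(d,c)=(a_r,b_r)$ | $t<s<t'<s'$ (linked) | $-1$ | $+1$ | (5) |
| $d=c$ | $t<s<s'<t'$ (nested) | $-1$ | $-1$ | (6) |

We have listed all the cells of $S_2$, and their relations are exactly (1)–(6). This proves (a). ∎

## 5. Proof of (b)

Take $p=1$. The closed surface is $\widehat F=F\cup\{o\}$, where $o$ is the common image of the vertices of the polygon. The configurations containing $o$ form a closed submanifold of $\operatorname{Conf}_n(\widehat F)$ of codimension two, with complement $M$. This submanifold is homeomorphic to $\operatorname{Conf}_{n-1}(F)$, so it is connected. By Lemma 1, $B_n(\widehat F)$ is obtained from $B_n(F)$ by killing one meridian. In this meridian, one point circles $o$ while the others stay fixed.

Put the fixed points at $P_1,\dots,P_{n-1}$. Let $U\subset F$ consist of the points outside the rectangle $[\frac14,2m-\frac14]\times[0,n]$, together with the half-discs of radius $\frac14$ about $(k,0)$ for $k=1,\dots,2m-1$. These regions are the corners of the polygon. They glue to a punctured disc about $o$ that contains no fixed point. Let the moving point follow $\partial U$, starting downwards from $(\frac14,\frac14)$.

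Whenever it leaves near the left end of an interval, it returns near the right end of the partner interval. It then follows a semicircle to the next interval. In the first block $a_1b_1a_1^{-1}b_1^{-1}$, its successive abscissae at height zero are
$$\tfrac14\xrightarrow{\ a_1\ }\tfrac{11}4\frown\tfrac{13}4\xrightarrow{\ b_1^{-1}\ }\tfrac74\frown\tfrac94\xrightarrow{\ a_1^{-1}\ }\tfrac34\frown\tfrac54\xrightarrow{\ b_1\ }\tfrac{15}4,$$
where $\frown$ denotes a semicircle. This reads $[a_1,b_1^{-1}]$. The other blocks follow in turn in the same way, and the moving point stays below all the fixed points throughout.

The point then climbs the right side of the rectangle, reading $\sigma_1^{-1}\cdots\sigma_{n-1}^{-1}$. It runs along the top and descends the left side, reading $\sigma_{n-1}^{-1}\cdots\sigma_1^{-1}$. All these exponents are $-1$ because at each crossing the right-hand point becomes the higher one. The meridian is therefore
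$$[a_1,b_1^{-1}]\cdots[a_g,b_g^{-1}]\;\sigma_1^{-1}\cdots\sigma_{n-1}^{-1}\,\sigma_{n-1}^{-1}\cdots\sigma_1^{-1},$$
and killing it gives (TR). ∎

## 6. The other presentations in [1]

The gluing entered the computation only through the last table of Section 4 and the walk around $o$. Changing it gives Bellingeri's other presentations of $B_n(F)$.

**Punctured spheres** [1, Theorem 5.1]. Take $g=0$ in Sections 3 and 4. When $p=1$ there are no cuts, and we recover the Fox–Neuwirth proof of Artin's presentation.

**Non-orientable surfaces** [1, Theorems 5.2 and 5.3]. Replace each block $a_rb_ra_r^{-1}b_r^{-1}$ by two adjacent intervals $I_{a_r}$ and $I'_{a_r}$, glued by a translation. Points on distinct cuts are unlinked, which gives (4). Two points on the cut $a_r$ are now linked, so for $c=a_r$ formula $(\ast)$ replaces (6) by
$$\sigma^{-1}a_r\sigma^{-1}a_r=a_r\sigma^{-1}a_r\sigma .$$
In the closed case the walk around $o$ begins
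$$\tfrac14\xrightarrow{\ a_1\ }\tfrac54\frown\tfrac34\xrightarrow{\ a_1\ }\tfrac74,$$
so the left side of (TR) becomes $a_1^2\cdots a_g^2$. (The squares are missing in the arXiv text of [1].)

**The polygon with opposite sides identified** [1, Theorem 5.4]. Take $w=b_1\cdots b_{2g}\,b_1^{-1}\cdots b_{2g}^{-1}$. Points on distinct cuts are linked, so (4) and (5) are replaced by
$$\sigma^{-1}b_i\sigma^{-1}b_j=b_j\sigma^{-1}b_i\sigma\qquad(i<j).$$
By the rule of Section 5, the left side of (TR) becomes $b_1b_2^{-1}\cdots b_{2g-1}b_{2g}^{-1}\,b_1^{-1}b_2\cdots b_{2g-1}^{-1}b_{2g}$.
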